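\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{({\mathbb C}^*)^n}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Translated tori and the size of an arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Cohen constructed, for every $r\ge2$, an arrangement of $3r+2$
hyperplanes whose first characteristic variety has a
positive-dimensional component translated by a character of order $r$.
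We prove that no smaller central arrangement has such a component, and
that Cohen's components are the only ones of order $r$ on central
arrangements of fewer than $5r$ hyperplanes. Both bounds are sharp for
every $r$. We also show that the order of translation is at most three
for complexified real arrangements.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Let $\A$ be a central arrangement of $n$ hyperplanes in $\C^\ell$, and
let $M(\A)$ be its complement. A point $\mathbf t\in\T$ prescribes a
monodromy about each hyperplane, and so defines a rank one local system
$\LL_{\mathbf t}$ on $M(\A)$. The first characteristic variety is
\[
\Sigma_1(\A)=\{\mathbf t\in\T\mid H^1(M(\A);\LL_{\mathbf t})\ne0\}.
\]
By Arapura \cite{Ar}, each positive-dimensional component $W$ of
$\Sigma_1(\A)$ is a translate of a subtorus $W^0$ by a torsion
character. The \emph{order} of $W$ is its order as an element of
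$\T/W^0$. It is the least order of a character that translates $W^0$
to $W$.

The components of order one pass through the identity. They depend only
on the intersection lattice, and Falk and Yuzvinsky \cite{FY} described
them in terms of multinets. Suciu \cite{Su1} found the first
positive-dimensional component of order two. He asked which orders
occur, and whether translated components are combinatorially determined.
Cohen \cite{Co} showed that all orders occur. His arrangement $\D_r$
has $3r+2$ hyperplanes, and is defined by
\[
Q(\D_r)=x_1x_2(x_1^r-x_2^r)(x_1^r-x_3^r)(x_2^r-x_3^r).
\]
Order the hyperplanes as these factors are ordered, and put
$\zeta=\exp(2\pi\sqrt{-1}/r)$. For $1\le q\le r-1$, the set
\[
C_q=\bigl\{(u^r,v^r,\zeta^q,\dots,\zeta^q,v,\dots,v,u,\dots,u)
\mid uv\zeta^q=1\bigr\}
\]
is a component of $\Sigma_1(\D_r)$, of order $r/\gcd(q,r)$.

Translated components were later traced to multiple fibers of pencils
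\cite{Di,ACM}. Denham and Suciu \cite{DS} extended Cohen's construction
to all pointed multinets. Liu and Xie \cite{LX} found a component of
order two that escapes this construction, because its multiple fiber is
a conic. We know of no earlier work that determines which orders occur
on a given number of hyperplanes. In this note we do so, by proving a
converse to Cohen's theorem.

A \emph{copy of $\D_r$} in $\A$ is a subarrangement defined by
$Q(\D_r)$, where $x_1,x_2,x_3$ are any three independent linear forms.
We regard its tori $C_q$ as subsets of $\T$ by setting the remaining
coordinates equal to $1$.

\begin{thm} \label{thm:main}
Let $\A$ be a central arrangement of $n$ hyperplanes, and let $W$ be a
positive-dimensional component of $\Sigma_1(\A)$ of order $r\ge2$. If
$n<5r$, then $\A$ contains a copy of $\D_r$, and $W$ is one of the tori
$C_q$ of this copy, with $q$ prime to $r$. For every $r\ge2$, the
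conclusion fails for some arrangement with $n=5r$.
\end{thm}

\begin{cor} \label{cor:pairs}
Let $r\ge2$. There is a central arrangement of $n$ hyperplanes whose
first characteristic variety has a positive-dimensional component of
order $r$ if and only if $n\ge3r+2$. If $n=3r+2$, the arrangement is a
copy of $\D_r$.
\end{cor}

These results are proved in Section \ref{sec:tori}. They also show that
the positive-dimensional components of order greater than $n/5$ are
combinatorially determined. To apply them to a noncentral arrangement,
pass to its cone, which has one more hyperplane.

The arrangement $\D_2$ is real, while the equation of $\D_r$ has
nonreal factors for $r\ge3$. In Section \ref{sec:real} we show that
Cohen's theorem has no real analogue.

\begin{thm} \label{thm:real}
If $\A$ is defined by real linear forms, then every
positive-dimensional component of $\Sigma_1(\A)$ has order at most $3$.
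\end{thm}

We do not know whether order $3$ occurs for a real arrangement. We also
leave open Suciu's question on combinatorial determination for orders
$r\le n/5$.

The proofs rest on a study of plane pencils, carried out in Section
\ref{sec:pencils}. Inflection points were used to bound the number of
degenerate members of a pencil by Pereira and Yuzvinsky \cite{PY}, and
by Yuzvinsky \cite{Yu}, following Stipins. Here we count them on the
reduced curve underlying a multiple fiber. When that curve is a union
of lines, we expand the pencil along one of the lines instead.

\section{Pencils} \label{sec:pencils}

Let $F_0$ and $F_\infty$ be coprime products of linear forms on
$\PP^2$, both of degree $d\ge2$, and put $f=F_0/F_\infty$. We assume
that the general member of the pencil they span is irreducible. A
member is \emph{completely reducible} if it is a product of linear
forms. A member $G=F_0-tF_\infty$ with $t\in\C^*$ is \emph{special} if
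each of its nonlinear components has multiplicity at least $2$. Thus
$F_0$ and $F_\infty$ are not counted as special. Throughout this
section, we assume that there is a special member.

For a special member $G$, let $g$ be the product of its distinct
nonlinear components, let $e=\deg g$, and let $e_p$ be the multiplicity
of $g$ at a point $p$. Sums over $p$ run over the base points of the
pencil. We abbreviate
\[
S=\sum_p e_p^2,\qquad T=\sum_p e_p.
\]

Take affine coordinates $(x,y)$ centered at a base point $p$, and let
$E=x\partial_x+y\partial_y$. Write $F_0=A_pu_0$ and
$F_\infty=B_pu_\infty$, where $A_p$ and $B_p$ are homogeneous in $x,y$,
and $u_0(p)=u_\infty(p)=1$. The forms $A_p$ and $B_p$ are coprime. Put
$u=u_0/u_\infty$ and $\theta=E(\log u)$. The function $u$ is not
constant, since otherwise all members would be cones with vertex $p$.
So we may define
\[
k_p=\ord_p\log u=\ord_p\theta\ge1.
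\]

\begin{lem} \label{lem:base}
The forms $A_p$ and $B_p$ have the same degree $n_p$. Every member has
multiplicity $n_p$ at $p$, and distinct members have no common tangent
there. For a special member $G$ we have $k_p\ge n_p-e_p$. If $G'$ is a
second special member, with corresponding numbers $e'_p$, then
$k_p\ge(n_p-e_p)+(n_p-e'_p)$.
\end{lem}

\begin{proof}
Apply $E$ to $f-t=G/F_\infty$ and multiply by $F_\infty$. This gives
\begin{equation} \label{eq:euler}
F_0\cdot(\deg A_p-\deg B_p+\theta)
=E(G)-\bigl(\deg B_p+E(\log u_\infty)\bigr)G.
\end{equation}
A linear form vanishing at $p$ is fixed by $E$. Hence $G/g$ divides the
right side in the local ring at $p$. As $G$ is coprime to $F_0$, it
follows that $G/g$ divides $\deg A_p-\deg B_p+\theta$. Both $G/g$ and
$\theta$ vanish at $p$, so the two degrees are equal.

The tangent cone of $F_0-tF_\infty$ is therefore $A_p-tB_p$, which
proves the second assertion. Finally, $\theta$ is divisible by $G/g$,
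which has order $n_p-e_p$, and by the coprime function $G'/g'$.
\end{proof}

We record some standard consequences; compare \cite{FY}. First,
B\'ezout's theorem gives
\begin{equation} \label{eq:bezout}
\sum_p n_p^2=d^2,\qquad \sum_p e_pn_p=ed,\qquad
\sum_{p\in H}n_p=d,\qquad \sum_{p\in H}e_p=e.
\end{equation}
Here $H$ is a line in a member of the pencil, which in the last formula
must differ from $G$. The same formulas hold with a single component
of $G$ in place of $g$. By the Cauchy--Schwarz inequality, $S\ge e^2$.
Since $n_p<d$, every line in a member contains at least two base
points.

Next, blow up each base point once. On the resulting surface $X$, the
pencil becomes a morphism to $\PP^1$ with connected fibers, and these
fibers are the strict transforms of the members. By Zariski's lemma, a
component of a fiber has negative self-intersection unless it is the
only component. The class of a fiber has a two-dimensional space of
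sections, which gives the following fact.
\begin{enumerate}
\item[$(*)$] If $G=h^c$ with $c\ge2$, then every form $h'$ of the same
degree as $h$, with multiplicity at least $n_p/c$ at each $p$, is a
scalar multiple of $h$.
\end{enumerate}
Indeed, $h^c$, $h^{c-1}h'$ and $h'^c$ would otherwise be three
independent sections.

Finally, $A_p/B_p$ is a self-map of $\PP^1$ of degree $n_p$. A member
with $j_p$ distinct tangents at $p$ contributes $n_p-j_p$ to its total
ramification $2n_p-2$. Let $\kappa_p$ be the number of distinct lines
of $F_0F_\infty$ through $p$. For any other member we obtain
\begin{equation} \label{eq:RH}
\kappa_p\ge 2+(n_p-j_p).
\end{equation}
A component of that member which occurs $c$ times, and has multiplicity
$a$ at $p$, contributes at least $(c-1)a$ to $n_p-j_p$.

\begin{prop} \label{prop:flex}
If a special member $G$ has a nonlinear component, then
\begin{equation} \label{eq:flex}
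\sum_p e_p(3e_p-4+k_p)\le 3e(e-2).
\end{equation}
At a base point with $e_p=1$, the curve $g$ meets its tangent line with
multiplicity at least $k_p+1$.
\end{prop}

\begin{proof}
Divide \eqref{eq:euler} by $G/g$. The left side becomes a function of
order $n_p+k_p-(n_p-e_p)=k_p+e_p$ at $p$. On a nonlinear component that
occurs $c$ times in $G$, the right side restricts to $cE(g)$. So on a
branch of $g$ at $p$ of multiplicity $\rho$,
\[
\ord E(g)\ge\rho(k_p+e_p).
\]
After a linear change of coordinates, the branch is $x=s^\rho$,
$y=y(s)$, where $\rho'=\ord y$ satisfies $\rho<\rho'<\infty$. Along it
we have $(g_x,g_y)=\lambda\cdot(-y',x')$ for some Laurent series
$\lambda(s)$. From $g_y=\lambda x'$ we get
$\ord\lambda\ge\rho(e_p-2)+1$. From $E(g)=\lambda(yx'-xy')$ we get
\[
\ord\lambda+\rho+\rho'-1\ge\rho(k_p+e_p).
\]
If $e_p=1$, then $\rho=1$ and $\ord\lambda=0$, so $\rho'\ge k_p+1$.

On the curve $g=0$, the Hessian of $g$ is a nonzero constant times
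\[
g_{xx}g_y^2-2g_{xy}g_xg_y+g_{yy}g_x^2=-\lambda^3(x'y''-y'x'').
\]
Its order on the branch is therefore
\[
3\ord\lambda+\rho+\rho'-3\ge
2\bigl(\rho(e_p-2)+1\bigr)+\rho(k_p+e_p)-2=\rho(3e_p-4+k_p).
\]
The Hessian has degree $3(e-2)$ and vanishes on no component of $g$,
since $g$ is reduced and contains no line. Summing over all branches
and applying B\'ezout's theorem gives \eqref{eq:flex}.
\end{proof}

\begin{cor} \label{cor:only}
Suppose that a special member has nonlinear components, and that all of
them have multiplicity at least $3$. Then it is the only special
member.
\end{cor}

\begin{proof}
At a base point on $g$ we have $n_p\ge3e_p\ge3$. If there is a second
special member, then $k_p\ge(n_p-e_p)+\lceil n_p/2\rceil\ge4$. The left
side of \eqref{eq:flex} is then at least $3S\ge3e^2$, which is
impossible.
\end{proof}

The next statement is part of the main theorem of Yuzvinsky \cite{Yu}.
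That theorem would also dispose of Lemma \ref{lem:several} below. We
could not follow one step of its proof, the appeal to Chasles' theorem,
so we prove what we need. We use balanced Hermitian metrics, as de
Borbon and Panov \cite{BP} do in their proof of a Hirzebruch-type
inequality.

\begin{prop} \label{prop:four}
If the pencil has four completely reducible members, then all four are
reduced.
\end{prop}

\begin{proof}
Call the members $P_1,\dots,P_4$, and give each of their lines $H$ the
weight $a_H$ equal to its multiplicity. The total weight is $4d$, and
each line has weight less than $4d/3$.

Let $p$ be a base point, and choose a line $H$ of $P_1$ that misses
$p$. The lines of $P_2$ and $P_3$ through $p$ meet $H$ in distinct base
points, so $2n_p\le d$ by \eqref{eq:bezout}. Hence the lines through
any point of $\PP^2$ have total weight at most $2d<8d/3$.

Let $V$ be the three-dimensional space of linear forms. We have shown
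that each proper nonzero subspace $V'$ carries less than the fraction
$\dim V'/3$ of the total weight. Under this condition, $V$ has a
Hermitian inner product for which $\sum_H a_H\pi_H=(4d/3)I$, where
$\pi_H$ is the orthogonal projection onto the span of an equation of
$H$; see \cite{Ba} or \cite[\S2]{BP}.

Let $\Pi_i$ be the sum of $a_H\pi_H$ over the lines of $P_i$. Since
$\tr\Pi_i=d$, we have $\tr\Pi_i^2\ge d^2/3$, and so
\[
\sum_{i\ne j}\tr(\Pi_i\Pi_j)=\frac{16d^2}{3}-\sum_i\tr\Pi_i^2\le4d^2.
\]
Let $\Pi_{i,p}$ be the part of $\Pi_i$ coming from the lines through
$p$. It is positive semidefinite of trace $n_p$, and is supported on
the two-dimensional space of forms vanishing at $p$. Therefore
\[
\sum_{i\ne j}\tr(\Pi_{i,p}\Pi_{j,p})
\ge\frac{(4n_p)^2}{2}-\sum_i\tr\Pi_{i,p}^2\ge4n_p^2.
\]
Two lines from different members meet in exactly one base point, so the
left sides add up to $\sum_{i\ne j}\tr(\Pi_i\Pi_j)$. The right sides
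add up to $4d^2$. Thus equality holds throughout, and each $\Pi_{i,p}$
has rank one.

In other words, each $P_i$ has just one line through $p$, of
multiplicity $n_p$. Any two lines from different members then have the
same multiplicity, so all four members are $a$-th powers of reduced
curves for a single $a$. Since the general member is irreducible,
$a=1$.
\end{proof}

We now examine the pencil along a line in a special member.

\begin{lem} \label{lem:two}
Let $L$ be a line of multiplicity $\mu$ in a special member
$G=F_0-tF_\infty$, and suppose that $L$ contains exactly two base
points. Then there are coordinates with $L=\{z=0\}$, and constants
$a\ne b$, such that
\[
\frac ft=\frac{(x^\mu-az^\mu)(y^\mu-bz^\mu)}
{(x^\mu-bz^\mu)(y^\mu-az^\mu)}.
\]
In particular, $G$ is a scalar multiple of $z^\mu(x^\mu-y^\mu)$.
\end{lem}

\begin{proof}
Take affine coordinates $(x,y)$ with $L$ at infinity and the two base
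points on the axes. Each line of $F_0F_\infty$ passes through one of
these points. So $f/t=\varphi(x)/\psi(y)$, where $\varphi$ and $\psi$
are nonconstant rational functions, equal to $1$ at infinity, and
$\deg\varphi+\deg\psi=d$.

Neither $x$ nor $y$ is constant on a component of $G$ other than $L$.
Thus $\varphi'(x)\ne0$ at a general point of such a component, and the
component is reduced. Since $G$ is special, these components are lines.
They are the graphs of the affine maps $\sigma$ with
$\psi\circ\sigma=\varphi$. Their number is $d-\mu$, and it also equals
both $\deg\psi$ and $\deg\varphi$. Hence $\deg\varphi=\deg\psi=\mu$.

After an affine change of $y$ we have $\varphi=\psi$, and the maps
$\sigma$ form a group of order $\mu$. After a common translation of $x$
and $y$, this group consists of the rotations by $\mu$-th roots of
unity. So $\varphi$ is a M\"obius function of $x^\mu$, and the result
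follows.
\end{proof}

\begin{lem} \label{lem:line}
Let $L$ be a line of multiplicity $\mu$ in a completely reducible
special member $G=F_0-tF_\infty$. Choose affine coordinates $(x,z)$
with $L=\{z=0\}$, so that the point at infinity of $L$ lies on no other
line of $GF_0F_\infty$. Let $p_i=(x_i,0)$, $1\le i\le\beta$, be the
base points on $L$. Then there are nonzero constants $c_i$ with the
following properties.
\begin{enumerate}
\item[(i)] The function $R(x)=\sum_{i=1}^\beta c_i(x-x_i)^{-\mu}$ has
$\mu(\beta-1)$ finite zeros. They are cut out, with multiplicities, by
the other lines of $G$ that miss all the $p_i$.
\item[(ii)] Every finite zero of $R$ has multiplicity at most
$\beta-1$. If $\beta=3$, at most two of them are double.
\item[(iii)] For each $i$, we have $\beta\ge k_{p_i}-\mu+2$.
\end{enumerate}
\end{lem}

\begin{proof}
Group the lines of $F_0F_\infty$ according to the point $p_i$ that they
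contain. This gives $f/t=\prod_i\varphi_i\bigl(z/(x-x_i)\bigr)$, with
$\varphi_i$ rational and $\varphi_i(0)=1$. The line $L$ has
multiplicity exactly $\mu$ in the tangent cone of $G$ at $p_i$, so
$\varphi_i(w)=1+c_iw^\mu+\cdots$ with $c_i\ne0$. Hence $R$ is the
restriction to $L$ of
\[
(f/t-1)/z^\mu=G/(tz^\mu F_\infty).
\]
This function has poles of order $\mu$ at the $p_i$ and a zero of order
$\mu$ at infinity, which proves (i).

Consider a sum of $b$ terms $c_i(x-x_i)^{-\mu}$. At a finite point
which is not a pole, it vanishes to order at most $b-1$, by the
nonvanishing of the Vandermonde determinant. This gives the first part
of (ii). At $p_1$, we have
\[
\log u=z^\mu\sum_{i\ge2}c_i(x-x_i)^{-\mu}+O(z^{\mu+1}).
\]
The sum must vanish at $x_1$ to order at least $k_{p_1}-\mu$, which
proves (iii).

Now let $\beta=3$, and let $\xi$ be a double zero. The numbers
$v_i=c_i(\xi-x_i)^{-\mu-1}$ satisfy $\sum v_i=\sum x_iv_i=0$, and this
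determines their ratios. So the ratios $|\xi-x_1|/|\xi-x_2|$ and
$|\xi-x_1|/|\xi-x_3|$ are determined. They place $\xi$ on two circles
or lines. These are distinct, since reflection in them sends $x_1$ to
$x_2$ and to $x_3$ respectively. So there are at most two such $\xi$.
\end{proof}

\section{Translated Tori} \label{sec:tori}

Let $U\subset\PP^{\ell-1}$ be the projectivized complement of $\A$.
Since $M(\A)\cong U\times\C^*$, the positive-dimensional components of
$\Sigma_1(\A)$ may be computed on $U$. We use the following description
of them \cite{Ar,Di,ACM}; see also \cite[\S3]{Su2}.

Let $f\colon U\to\PP^1\setminus B$ be a surjective morphism with
connected general fiber, where $B$ is finite and $|B|\ge2$. The
multiplicity of a fiber is the greatest common divisor of its
coefficients as a divisor on $U$. Let $m_1,\dots,m_s$ be the
multiplicities that exceed $1$. Then $f$ induces a surjection from
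$\pi_1(U)$ onto the orbifold group
\[
\Gamma=\Z^{*(|B|-1)}*\Z/m_1*\dots*\Z/m_s.
\]
Every positive-dimensional component of $\Sigma_1(\A)$ is the pullback
of a connected component of $\Hom(\Gamma,\C^*)$, for some such $f$. In
particular, its order divides $\operatorname{lcm}(m_1,\dots,m_s)$.
Conversely, each connected component of $\Hom(\Gamma,\C^*)$ that misses
the identity pulls back to a component of $\Sigma_1(\A)$.

Fix such an $f$ with $s\ge1$, and arrange that $0,\infty\in B$. Then
$f$ is a unit on $U$, so $f=F_0/F_\infty$, where $F_0$ and $F_\infty$
are coprime products of linear forms defining hyperplanes of $\A$. A
fiber of multiplicity $m\ge2$ comes from a member $G$ of this pencil
that has a component outside $\A$. The multiplicities in $G$ of all
such components are divisible by $m$. We call $G$ a \emph{multiple
fiber}. It is a special member.

The existence of a multiple fiber forces $d\ge2$ and $\ell\ge3$. By
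Bertini's theorem, we may restrict to a general plane without changing
the irreducibility of the general member, or the degrees and
multiplicities of the components of the multiple fibers. Section
\ref{sec:pencils} then applies. Let $N\le n$ be the number of distinct
lines of $F_0F_\infty$.

\begin{prop} \label{prop:small}
Let $G$ be a multiple fiber of multiplicity $m$. If $n<5m$, then $G$
has a line, not in $\A$, that contains exactly two base points.
\end{prop}

\begin{proof}
We distinguish four cases.

\smallskip
\emph{Case 1: $m\ge3$, and $G$ has a nonlinear component.} We have
$k_p\ge(m-1)e_p$ by Lemma \ref{lem:base}, so \eqref{eq:flex} yields
\begin{equation} \label{eq:ST}
(m+2)S-4T\le3e(e-2).
\end{equation}
In particular $\sum_pe_p(5e_p-4)\le3e(e-2)$, while $S\ge e^2$. This
excludes $e=2$.

Suppose that $e=3$. Then $g$ is irreducible, every $e_p$ is at most
$1$, and $S=9$. So $g$ has self-intersection zero on $X$, and $G$ is a
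power of $g$. The nine base points are flexes of $g$ by Proposition
\ref{prop:flex}. The Hessian of $g$ is then a second cubic through
them, contrary to $(*)$. Therefore $e\ge4$.

By \eqref{eq:RH}, $\kappa_p\ge2+(m-1)e_p$. Together with
\eqref{eq:bezout}, \eqref{eq:ST} and $S\ge e^2$, this gives
\[
Ne=\sum_p\kappa_pe_p\ge2T+(m-1)S\ge\tfrac32(m-1)e^2+3e.
\]
So $N\ge6m-3\ge5m$, and this case does not occur.

\smallskip
\emph{Case 2: $m\ge3$, and $G$ is completely reducible.} Let $L$ be a
line of $G$ outside $\A$, of multiplicity $\mu\ge m$, and let $\beta$
be the number of base points on it. By \eqref{eq:RH},
$N\ge\beta(\mu+1)$. This excludes $\beta\ge5$, and also $\beta=4$ when
$m=3$.

If $\beta=3$, or if $\beta=4$ and $m\ge4$, then the zeros of the
function $R$ in Lemma \ref{lem:line} have multiplicity less than $m$.
Each of them therefore lies on a line of $G$ that belongs to $\A$, and
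distinct zeros give distinct lines. There are at least $\mu$ distinct
zeros if $\beta=4$, and at least $2\mu-2$ if $\beta=3$. So
$n\ge5\mu+4$ or $n\ge5\mu+1$ respectively. Hence $\beta=2$.

\smallskip
\emph{Case 3: $m=2$, and $G=h^2$ is a square.} All $n_p$ are even.
Consider the forms of degree $d/2$ with multiplicity at least $n_p/2$
at each $p$. Counting conditions, and using $\sum n_p^2=d^2$, we find
that they form a space of dimension at least $1+(3d-\sum n_p)/4$. By
$(*)$, it follows that $3d\le\sum n_p\le d^2/2$. Thus $d\ge6$. Since
$\kappa_p\ge2+n_p/2$,
\[
Nd=\sum_p\kappa_pn_p\ge6d+d^2/2.
\]
As $N\le9$, we must have $d=6$, with $n_p=2$ and $\kappa_p=3$ for all
$p$.

So each base point lies on a double line of one of $F_0,F_\infty$, and
on two simple lines of the other. Lines from different members
therefore have different multiplicities, $1$ and $2$. Hence one of
$F_0,F_\infty$ is a square, contrary to $(*)$. This case does not
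occur.

\smallskip
\emph{Case 4: $m=2$, and $G$ is not a square.} Now $G$ has a line $H_0$
of odd multiplicity. It belongs to $\A$, so $N\le8$. Let $Y$ be a
component of $G$ outside $\A$. If $Y$ is a line with $\beta$ base
points, then $3\beta\le N$, so $\beta=2$ and we are done.

Suppose that $Y$ is not a line. In this case, let $e\ge2$ and $e_p$
denote its degree and multiplicities. On $X$ we have
\[
Y^2=e^2-\sum e_p^2\le-1,\qquad K_X\cdot Y=\sum e_p-3e\ge-2-Y^2,
\]
by Zariski's lemma and adjunction. As $\kappa_p\ge2+e_p$,
\[
8e\ge Ne=\sum_p\kappa_pe_p\ge e^2+6e-4-3Y^2.
\]
This forces $e=2$, $Y^2=-1$ and $N=8$. Thus $Y$ is a conic through
exactly five base points, and the lines of $F_0F_\infty$ are chords
joining them. One of these points, $w$, has $\kappa_w=4$, and the other
four have $\kappa_v=3$. Since $n\le9$, the line $H_0$ is the only
component of $G$ in $\A$. So $d$ is odd, and only $H_0$ can be a simple
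line in a tangent cone of $G$.

A base point $p\notin Y$ lies on only two chords. By \eqref{eq:RH}, the
tangent cone of $G$ at $p$ is reduced, so $n_p=1$. At a point $v\in Y$
with $\kappa_v=3$, the same formula shows that the tangent cone of $G$
consists of one double line and $n_v-2$ simple lines. So $n_v\le3$,
with equality only if $v\in H_0$.

One of $F_0,F_\infty$ has a single line through $v$, of multiplicity
$n_v\ge2$. This line contains no base point off $Y$. So it contains
just one other base point $v'$, and $n_v+n_{v'}=d$. As
$\sum_{p\in Y}n_p=2d$, the values of $n_p$ at the remaining three
points of $Y$ add up to $d$. Hence $d\ge6$, and in fact $d\ge7$. Then
$n_{v'}\ge4$, so $v'=w$.

It follows that $n_v=d-n_w$ for all four points $v$. The equation
$2d=n_w+4n_v$ now gives $d=3n_v$, so $n_v=3$. This places four points
of the conic $Y$ on the line $H_0$, which is absurd.
\end{proof}

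The order of a component need not a priori divide any single $m_i$. The
next lemma deals with this. Write $G_1,\dots,G_s$ for the multiple
fibers.

\begin{lem} \label{lem:several}
Suppose that $s\ge2$ and $m_1\ge3$. Then $m_i=2$ for all $i\ge2$. If
$m_1$ is odd, then $n>10m_1$.
\end{lem}

\begin{proof}
By Corollary \ref{cor:only}, each $G_i$ with $m_i\ge3$ is completely
reducible. This applies to $G_1$, which is not reduced. By Proposition
\ref{prop:four}, no other $G_i$ is completely reducible. This proves
the first assertion.

Let $m=m_1$ be odd, and let $g,e,e_p,S,T$ refer to $G_2$. By Lemma
\ref{lem:base}, $k_p\ge2n_p-e_p\ge3n_p/2$. Take a line $L$ of $G_1$
with multiplicity $\mu\ge m$, and with $\beta$ base points. Each of
these has $n_p\ge\mu$, so Lemma \ref{lem:line}(iii) gives
$\beta\ge2+\lceil\mu/2\rceil$. Hence
\[
d\ge\mu\beta\ge m(m+5)/2.
\]
Next, \eqref{eq:flex} gives
\begin{equation} \label{eq:ST2}
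2S-4T+2ed\le3e(e-2).
\end{equation}
We have $n_p\ge2$ at the base points on $g$, and $n_p\ge3$ at those on
$L$. So $2T\le ed-e$ by \eqref{eq:bezout}. Since $S\ge T$, inequality
\eqref{eq:ST2} yields $d\le3e-7$. As $d\ge2e$, we conclude that $e\ge7$
and $d\ge14$.

Let $N'$ be the number of distinct lines of $F_0F_\infty G_1$, and let
$\kappa'_p$ of them pass through $p$. The ramification of $A_p/B_p$
over these three members and $G_2$ is at least $3n_p-\kappa'_p+e_p$.
Thus $\kappa'_p\ge n_p+2+e_p$. Using \eqref{eq:ST2} and $S\ge e^2$, we
find
\[
N'e=\sum_p\kappa'_pe_p\ge ed+2T+S\ge2ed+3e+e^2/2.
\]
At most $\lfloor d/m\rfloor$ lines of $G_1$ lie outside $\A$, so
\[
n\ge2d-\lfloor d/m\rfloor+13/2.
\]
For $m=3$, this exceeds $30$ because $d\ge14$. For $m\ge5$, it is at
least $(2m-1)(m+5)/2+13/2$, which exceeds $10m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f$ be a map from which $W$ arises. Suppose that $r$ divides none
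of the $m_i$. By Lemma \ref{lem:several}, we may then assume that $m_1$
is odd and that $r$ divides $2m_1$. The same lemma gives
$n>10m_1\ge5r$, contrary to hypothesis. So there is a multiple fiber
$G$ whose multiplicity $m$ is divisible by $r$.

By Proposition \ref{prop:small}, the restriction of $f$ to a general
plane has the form given in Lemma \ref{lem:two}, where the line $z=0$
is not in $\A$. The $\mu$ simple lines of $G$ must belong to $\A$, and
so $m=\mu$. If $ab\ne0$, then $\A$ has at least $5m$ hyperplanes, which
is excluded. Rescaling, and exchanging $F_0$ with $F_\infty$ if
necessary, we obtain
\begin{equation} \label{eq:cohen}
f=\frac{y^m(x^m-z^m)}{x^m(y^m-z^m)},\qquad G=z^m(x^m-y^m).
\end{equation}
Thus $3m+2\le n<5r$, and therefore $m=r$.

The same formula holds on $\PP^{\ell-1}$. Indeed, the line $z=0$ is the
section of a hyperplane in $G$, and hyperplanes that are concurrent in
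a general plane share a subspace of codimension two. So the linear
factors of $F_0F_\infty$ lie in two planes of linear forms, both
containing the equation of that hyperplane. They span a space of
dimension three, which restricts isomorphically to the general plane.
Hence $\A$ contains a copy of $\D_r$.

For $t\ne0,1$, the member $(1-t)x^ry^r+tx^rz^r-y^rz^r$ is the Cremona
transform of a Fermat curve, so it is reduced and irreducible. It
follows that $B=\{0,\infty\}$ and that $\Gamma=\Z*\Z/r$. A character of
$\Gamma$ takes values $v,u,w$ on the loops about $0,\infty,1$, where
$uvw=1$ and $w^r=1$. Its pullback has monodromy $v^c$, $u^c$ or $w^c$
about a hyperplane of multiplicity $c$ in $F_0$, $F_\infty$ or $G$
respectively. About all other hyperplanes, the monodromy is trivial.
So $W=C_q$, where $w=\zeta^q$. As $W$ has order $r$, the integer $q$ is
prime to $r$.

It remains to show that the bound $5r$ is sharp. For $c\ne0,1$, let
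$\E_{r,c}$ be the arrangement of $5r$ hyperplanes defined by
\[
(x^r-z^r)(y^r-z^r)(x^r-cz^r)(y^r-cz^r)(x^r-y^r).
\]
It is obtained by deleting one line from a multinet of Bartz and
Yuzvinsky \cite{BY}. Take $f$ as in Lemma \ref{lem:two}, with $\mu=r$,
$a=1$, $b=c$ and $t=1$. In the chart $z=1$, a general member expresses
$y^r$ as a rational function of $x$ with a simple zero, so it is
irreducible. The member $z^r(x^r-y^r)$ is a fiber of multiplicity $r$.
So $\Sigma_1(\E_{r,c})$ has a component of order $r$ on which none of
the $5r$ coordinates is identically $1$. This is not a torus $C_q$ of
any copy of $\D_r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:pairs}]
Since $3r+2<5r$, the lower bound and the case of equality follow from
Theorem \ref{thm:main}. Conversely, add to $\D_r$ any hyperplanes other
than $x_3=0$. The map \eqref{eq:cohen}, with $m=r$, still has a fiber
of multiplicity $r$. So the tori $C_q$ remain components, and $C_1$ has
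order $r$.
\end{proof}

\begin{rem}
For $m\ge4$, the estimates in Cases 1 and 2 of Proposition
\ref{prop:small} also exclude $n=5m$. So if $r\ge4$ and $n=5r$, then
either the conclusion of Theorem \ref{thm:main} holds, or $\A$ is a
copy of some $\E_{r,c}$.
\end{rem}

Theorem \ref{thm:main} also gives a partial answer to Suciu's
combinatorial question.

\begin{cor} \label{cor:comb}
The intersection lattice of a central arrangement of $n$ hyperplanes
determines all positive-dimensional components of $\Sigma_1(\A)$ of
order greater than $n/5$.
\end{cor}

\begin{proof}
Order one is covered by \cite{FY}. Let $r\ge2$ and $r>n/5$. By the two
preceding proofs, the components of order $r$ are the tori $C_q$, with
$q$ prime to $r$, of those copies of $\D_r$ for which $x_3=0$ is not in
$\A$. The last condition says that no hyperplane of $\A$ contains both
of the flats $x_1=x_3=0$ and $x_2=x_3=0$. So it suffices to show that
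any arrangement with the lattice of $\D_r$ is a copy of $\D_r$, with
the five types of hyperplanes in $Q(\D_r)$ matched.

Such an arrangement has rank three. The flats corresponding to
$x_i=x_j=0$ are three noncollinear points of $\PP^2$, which we take as
the coordinate points. Besides $x_1=0$ and $x_2=0$, the lines are
$x_1=ax_3$, $x_2=bx_3$ and $x_1=cx_2$. Here $a,b,c$ range over subsets
$S_1,S_2,S_3$ of $\C^*$, each of size $r$. The triple points show that
$S_1=bS_3$ for every $b\in S_2$. Hence $S_3$ is stable under a group of
order at least $r$, and all three sets are cosets of the group of
$r$-th roots of unity. Rescaling the coordinates gives $\D_r$.
\end{proof}

\section{Real Arrangements} \label{sec:real}

We need Klein's bound on real flexes for singular curves. Let $Y$ be a
reduced real plane curve of degree $e$ that contains no line, and let
$Y^*$ be its dual, of degree $e^*$. At a real point of either curve,
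write $\nu$ for the multiplicity and $b$ for the number of real
branches. The Klein--Schuh formula \cite{Vi,Wa} states that
\[
e-\sum_{Y(\mathbb R)}(\nu-b)=e^*-\sum_{Y^*(\mathbb R)}(\nu-b).
\]
The class formula gives $e^*\le e(e-1)-\sum_{Y(\mathbb R)}\nu(\nu-1)$,
and $\nu-b\le\nu(\nu-1)$ at every real point. So the sum over
$Y^*(\mathbb R)$ is at most $e(e-2)$. A smooth real point $p$, at which
the tangent meets $Y$ with multiplicity $i_p$, gives a real branch of
$Y^*$ of multiplicity $i_p-1$. Therefore
\begin{equation} \label{eq:klein}
\sum_{p\text{ smooth and real}}(i_p-2)\le e(e-2).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose that a component has order $r\ge4$, and let $f$ be a map from
which it arises. Then $f$ has a multiple fiber $G$ of multiplicity
$m\ge3$. We may take $F_0$ and $F_\infty$ to be real, and restrict to a
general real plane. All base points are then real.

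First suppose that $G$ is completely reducible. Each of its lines
contains two base points, and so is real. Apply Lemma \ref{lem:line},
in real coordinates, to a line of multiplicity $\mu\ge3$. The poles
$x_i$ and the zeros $\xi_j$ of $R$ are all real. We have
$(x-x_i)^\mu R=c_i+O\bigl((x-x_i)^3\bigr)$, so the first two
logarithmic derivatives of this function vanish at $x_i$. That is,
\[
\sum_j(x_i-\xi_j)^{-l}=\mu\sum_{k\ne i}(x_i-x_k)^{-l}
\qquad\text{for } l=1,2.
\]
Put $\sigma_i=\sum_{k\ne i}(x_i-x_k)^{-1}$ and
$\Delta=\sum_{i\ne k}(x_i-x_k)^{-2}$. Then $\Delta>0$. Also
$\sum_i\sigma_i^2=\Delta$, since the terms involving three distinct
indices cancel. By partial fractions,
\[
\Bigl(\sum_i\frac1{x-x_i}\Bigr)^2
=\sum_i\frac1{(x-x_i)^2}+2\sum_i\frac{\sigma_i}{x-x_i}.
\]
Now sum this identity over $x=\xi_j$. The left side is nonnegative,
while the right side is $\mu\Delta-2\mu\sum_i\sigma_i^2=-\mu\Delta$.
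This is a contradiction.

So $G$ has a nonlinear component, and by Corollary \ref{cor:only} it is
the only special member. It therefore equals its complex conjugate, and
the curve $g$ is real. It is also the only multiple fiber, so $r$
divides $m$, and $m\ge4$. Hence $k_p\ge3e_p$.

Let $S_1$ be the number of base points with $e_p=1$. At each of them,
$i_p\ge4$ by Proposition \ref{prop:flex}. So \eqref{eq:klein} gives
\[
2S_1\le e(e-2).
\]
For $e_p\ge2$ we have $e_p(6e_p-4)\ge4e_p^2$, so \eqref{eq:flex} gives
\[
2S_1+4(S-S_1)\le3e(e-2).
\]
Adding the two inequalities yields $S\le e(e-2)$, which contradicts
$S\ge e^2$.
\end{proof}

\end{document}
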